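\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of the cubic bound for Venn diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash, Leader, Long and Wagner proved that a family of subsets of $[n]$ has $O(n^3)$ members if no three of its members have all eight Venn regions non-empty. We give a short, self-contained proof, which yields the explicit bound $\frac{16}{3}n^3$.
\end{abstract}

\section{Introduction}

Three subsets of $[n]$ form a \emph{Venn diagram} if all eight regions that they determine are non-empty. A family contains no Venn diagram exactly when its dual VC-dimension is at most $2$.

\begin{theorem}\label{thm}
Let $n\ge1$. A family of subsets of $[n]$ containing no Venn diagram has at most $\frac{16}{3}n^3$ members.
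\end{theorem}

Each set in a Venn diagram contains at least four points and misses at least four. So the $(\frac13+o(1))n^3$ sets of size at most $3$ or at least $n-3$ contain no Venn diagram, and Theorem~\ref{thm} is asymptotically sharp up to a factor of $16$.

\paragraph{Previous work.}
The Sauer--Shelah lemma \cite{Sauer,Shelah} gives the bound $O(n^7)$. Gupta, Lee and Li \cite{GLL} improved this to $O(n^{3.75})$. Keevash, Leader, Long and Wagner \cite{KLLW} proved the sharp bound $O(n^3)$, with an unspecified constant. D\v{z}avoronok, Reizin and \v{S}o\v{s}ovi\v{c}ka \cite{DRS} recently obtained the bound $O_k(n^{2^k-2k+1})$ for Venn diagrams of $k\ge3$ sets, quoting \cite{KLLW} as their base case.

To our knowledge, the proof in \cite{KLLW} is the only earlier proof of the cubic bound. It rests on a recursive structure theorem, which splits certain families into a part of linear size and a ``pair-like'' part. That theorem uses the linear bound for cross-free families and a structural lemma from \cite{GLL}. The proof then compares two pair-like decompositions of one set, using a further selection lemma. Sets of size between $n/3$ and $2n/3$ are handled by a separate argument.

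\paragraph{What is new.}
Our contribution is a simpler proof, together with the explicit constant. We use none of the ingredients just listed and quote no other result. Two changes make this possible.
\begin{enumerate}
\item In place of a structure theorem, we find just one trace that contains a graph of minimum degree at least six (Lemma~\ref{lem:graph}). It comes from two minimal choices, with no recursion.
\item The proof in \cite{KLLW} studies a member from which either of two points can be \emph{removed}, and needs structure for both points. We count the members to which either of two points can be \emph{added} (Lemma~\ref{lem:two}). A three-edge path in a single graph then gives the required configuration.
\end{enumerate}

We keep the outline of \cite{KLLW}: pass from four to five to six regions, summing over all points in the first of these steps. The insight that large families with only four regions resemble graphs is also theirs. Facts (a) and (b) below are the usual Sauer--Shelah induction step, as used in \cite[Lemma~5.9]{GLL} and \cite[Lemma~2.2]{KLLW}. Filling the outer region with a fixed point is a device from \cite[Corollary~2.3]{KLLW} and \cite{DRS}.

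\section{The proof}

Write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The \emph{type} of a point with respect to a triple of sets $(A,B,C)$ is the binary word recording which of the sets contain it. For example, the points of $(A\cap B)\setminus C$ have type $110$. A family is \emph{$k$-thin} if, for every triple of its members (repetitions allowed), at most $k$ of the seven non-zero types occur.

Let $\F$ be a family of subsets of a finite set $V$. For $S\subseteq V$ and $x\in V$, put
\[
\F|_S=\{A\cap S: A\in\F\},\qquad
\partial_x\F=\{A\in\F: x\notin A,\ A+x\in\F\}.
\]
We call $\F|_S$ a \emph{trace} of $\F$. Subfamilies and traces of a $k$-thin family are $k$-thin. We use two standard facts.
\begin{itemize}
\item[(a)] \emph{We have $|\F|=\bigl|\F|_{V-x}\bigr|+|\partial_x\F|$.} Indeed, deleting $x$ identifies exactly the pairs $A,A+x$ with $A\in\partial_x\F$.
\item[(b)] \emph{If $\F$ is $k$-thin and $1\le k\le6$, then $\partial_x\F$ is $(k-1)$-thin.} Otherwise some triple from $\partial_x\F$ has exactly $k$ non-zero types. Adding $x$ to suitable sets of the triple gives $x$ a missing non-zero type. This produces a triple from $\F$ with $k+1$ non-zero types.
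\end{itemize}

\begin{lemma}\label{lem:graph}
Let $\G$ be a $4$-thin family on a non-empty set $V$, with $|\G|>8|V|$. Then, for some non-empty $S\subseteq V$, the two-element members of $\G|_S$ form a graph on $S$ of minimum degree at least $6$.
\end{lemma}

\begin{proof}
Choose a minimal non-empty $W\subseteq V$ with $\bigl|\G|_W\bigr|>8|W|$. Since a trace of a trace is a trace, we may replace $V$ by $W$ and $\G$ by $\G|_W$. Clearly $|V|\ge2$, so minimality and (a) give
\[
|\partial_t\G|\ge9\qquad\text{for every }t\in V.
\]

\noindent\textbf{Claim.} \emph{If $B\in\partial_t\G$, $|B|\ge2$ and $a\in B$, then every $D\in\partial_a\G$ is a subset of $B+t$.}

\smallskip
Suppose that $D\not\subseteq B+t$, and pick $b\in B-a$. One of the sets $D,D+a\in\G$ contains exactly one of $a,b$. Call it $C$. The three sets
\[
B\setminus C,\qquad B\cap C,\qquad C\setminus(B+t)
\]
are non-empty and partition $(B\cup C)-t$. They have only eight unions, counting the empty one, so some $B'\in\partial_t\G$ is not such a union. As $t\notin B'$, the set $B'$ either splits one of the three sets or has a point outside $B\cup C$. Hence, with respect to $(C,B,B')$, the points other than $t$ have at least four non-zero types. By thinness they have exactly four.

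At least one of these types begins with $0$, and at least two begin with $1$. So one of the four types beginning with $1$ is missing, and so is one of the three non-zero types beginning with $0$. Thus, whether or not $t\in C$, we can give $t$ a missing non-zero type by adding it to $B$, to $B'$, to both or to neither. This produces a triple from $\G$ with five non-zero types, a contradiction. The claim is proved.

\smallskip
Each singleton $\{c\}\in\partial_a\G$ gives an edge $\{a,c\}\in\G$. So if no family $\partial_t\G$ has a member of size at least $2$, we can take $S=V$.

Otherwise, let $S$ be a smallest set of size at least $2$ that belongs to one of these families, say $S\in\partial_t\G$. Let $a\in S$. By the claim, every member of $\partial_a\G$ is a subset of $(S-a)+t$, a set of size $|S|$. By the choice of $S$, every member therefore equals $(S-a)+t$ or has size at most $1$. After discarding $(S-a)+t$, $\emptyset$ and $\{t\}$, at least six members of $\partial_a\G$ remain, and each is a singleton $\{c\}$ with $c\in S-a$. So $a$ has at least six neighbours in $S$.
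\end{proof}

\begin{lemma}\label{lem:two}
Let $\F$ be a $5$-thin family on a set $V$ of size $n\ge2$, and let $x\in V$. Then at most $8(n-1)$ members of $\partial_x\F$ also belong to $\partial_p\F$ for some $p\ne x$.
\end{lemma}

\begin{proof}
Let $\G$ be the family of these members. By (b), it is a $4$-thin family on $V-x$. Suppose that $|\G|>8(n-1)$, and take the graph on $S\subseteq V-x$ given by Lemma~\ref{lem:graph}. For each edge $uv$, fix a set $A_{uv}\in\G$ with $A_{uv}\cap S=\{u,v\}$. Fix one edge $yz$, and choose $p\ne x$ with $A_{yz}\in\partial_p\F$. In particular, $p\notin A_{yz}$.

At most one neighbour $c\ne z$ of $y$ has $p\in A_{yc}$. Indeed, if $c$ and $c'$ were two such neighbours, then $y,z,c,c',p$ would have the five types $111,100,010,001,011$ with respect to $(A_{yz},A_{yc},A_{yc'})$, although $\G$ is $4$-thin. The same holds with $y$ and $z$ exchanged.

We can therefore choose a neighbour $c\ne z$ of $y$, and then a neighbour $d\notin\{y,c\}$ of $z$, such that $p\notin A_{yc}\cup A_{zd}$. In particular, $p\notin\{c,d\}$. The following three members of $\F$ now have six non-zero types, a contradiction:
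\[
\begin{array}{l|cccccc}
 & y&z&x&p&c&d\\ \hline
A_{yz}+p & 1&1&0&1&0&0\\
A_{yc}+x & 1&0&1&0&1&0\\
A_{zd}+x & 0&1&1&0&0&1
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{A $5$-thin family $\F$ on $n\ge1$ points has at most $8n^2$ members.} This is clear for $n=1$, so let $n\ge2$ and use induction. The sets that belong to exactly one of the families $\partial_x\F$ contribute at most $|\F|$ to $\sum_x|\partial_x\F|$. By Lemma~\ref{lem:two}, the other sets contribute at most $8n(n-1)$. Summing (a) over all $x$ therefore gives
\[
n|\F|\le 8n(n-1)^2+|\F|+8n(n-1)=|\F|+8n^2(n-1),
\]
so $|\F|\le8n^2$.

\smallskip
\emph{A $6$-thin family $\F$ on $n\ge1$ points has at most $\frac83n^3$ members.} This is again clear for $n=1$. For $n\ge2$, fix any point $x$. By (b), $\partial_x\F$ is a $5$-thin family on $n-1$ points. So (a) and induction give
\[
|\F|\le\tfrac83(n-1)^3+8(n-1)^2\le\tfrac83n^3.
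\]

Finally, let $\F$ be a family on $[n]$ with no Venn diagram. The members that avoid the point $1$ form a $6$-thin family, since that point has type $000$ for any three of them. The complements of the remaining members form a $6$-thin family for the same reason, because complementing three sets only permutes their eight regions. Hence $|\F|\le\frac{16}{3}n^3$.
\end{proof}

\end{document}
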